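\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Local Hadamard well-posedness: a short proof]{A short proof of local
Hadamard well-posedness for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Barker proved that weak Leray-Hopf solutions of the three-dimensional
Navier-Stokes equations are locally H\"older stable under $L^2$ perturbations
of a datum in $L^2\cap VMO^{-1}\cap\dot B^s_{q,q}$, where $q>3$ and
$-1+\frac2q<s<0$. We give a short proof. We approximate the datum by truncating
its heat flow, solve the unmodified equations from the approximate datum, and
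compare every weak solution with the result by Leray's classical energy
estimate. No perturbed system, Reynolds stress or propagation of Sobolev
regularity is needed. Uniqueness comes out of the same argument, and the time
interval does not depend on the H\"older exponent.

\section{Introduction}

Well-posedness in Hadamard's sense asks for existence, uniqueness and continuous
dependence on the data. We study the last two properties, for short times, for
the Navier-Stokes equations on $\R^3$:
\begin{equation}\label{NS}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \dv v=0,\qquad v(0)=v_0.
\end{equation}
Let $J$ be the space of divergence-free fields in $L^2(\R^3)$. A \emph{weak
Leray-Hopf solution} on $[0,T]$ with datum $v_0\in J$ is a distributional
solution $v\in C_w([0,T];J)\cap L^2(0,T;\dot H^1)$ of \eqref{NS} such that
\begin{equation}\label{energy}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\,dr\le\|v_0\|_2^2
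\qquad\text{for all }t\in[0,T].
\end{equation}
Leray \cite{Leray} constructed such a solution, globally in time, for every
$v_0\in J$. The question is to find data $u_0$ for which $\|v_0-u_0\|_2$
controls the distance between the corresponding solutions, when nothing is
assumed about $v_0$ beyond finite energy. Our purpose is to give a simple proof
of the following answer.

\begin{theorem}\label{main}
Let $2<q<\infty$, $s\in(-1+\frac2q,0)$ and
\[
u_0\in J\cap VMO^{-1}\cap\dot B^s_{q,\infty}.
\]
There is $T=T(u_0,s,q)>0$, and for each $\eta\in(0,1)$ there is
$C=C(\eta,u_0,s,q)$, with the following property. If $u$ and $v$ are any weak
Leray-Hopf solutions on $[0,T]$ with data $u_0$ and $v_0$, and
$\|v_0-u_0\|_2<1$, then
\begin{equation}\label{stability}
\|v(t)-u(t)\|_2^2+\int_0^t\|\nabla(v-u)\|_2^2\,dr
\le C\|v_0-u_0\|_2^{2-2\eta}\qquad\text{for all }t\in[0,T].
\end{equation}
In particular, $u$ is unique on $[0,T]$.
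\end{theorem}

This contains Barker's theorem \cite[Theorem 1]{Barker19}, which is stated for
$q>3$ and $u_0\in J\cap VMO^{-1}\cap\dot B^s_{q,q}$. Indeed,
$\dot B^s_{q,q}\subset\dot B^s_{q,\infty}$, and $T$ may be decreased to lie
below the uniqueness time $\hat T(u_0)$ in his statement. In \cite{Barker19} the
time $T$ also depends on $\eta$.

\subsection{Comparison with previous literature}
The classical argument \cite{Leray,Prodi,Serrin} bounds the left side of
\eqref{stability} by
\[
\|v_0-u_0\|_2^2\exp\int_0^t\|u\|_\infty^2\,dr .
\]
For $u_0\in VMO^{-1}$, the solution of Koch and Tataru \cite{KT} satisfies
$\|u(t)\|_\infty=o(t^{-1/2})$, so the integral may diverge, though more slowly
than a logarithm.

Chemin \cite{Chemin} obtained H\"older stability for data in $H^\alpha$,
$\alpha>0$, that lie in the closure of the Schwartz class in
$\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$. He compares $v$ with a frequency
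truncation of $u$. Gronwall's lemma then loses a small power of the frequency.
The truncation solves the equations only up to a Reynolds stress, and a
paraproduct analysis shows that this stress gains a fixed power.

Barker \cite{Barker18} proved uniqueness for the data of \cite{Barker19} by
adapting Calder\'on's splitting \cite{Calderon} to Besov spaces. To reach
\eqref{stability}, in \cite{Barker19} he subtracts the heat flow of a
subcritical part of $u_0$ and carries out Chemin's scheme for the resulting
perturbed system. This requires the short-time estimate of \cite{Barker18}, a
propagation theorem for Sobolev regularity, gradient and Chemin-Lerner bounds
for the Koch-Tataru solution, and estimates for six stress terms.

Approximation by subcritical data also appears in later work on uniqueness.
Lemari\'e-Rieusset \cite{LR19,LR22} develops and extends \cite{Barker18} through
interpolation with subcritical spaces. Hu, Nguyen, Shao, Wei, Zhang and Zhang
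\cite[Remark 1.2]{Hu} point out that data in $L^p\cap BMO^{-1}$, $p>2$, can be
treated by approximating them with data in $L^q$, $q>3$, following a method
developed for inhomogeneous fluids.

\subsection{Novelty of our argument}
We regularize the datum instead of the solution, in the spirit of Bona and Smith
\cite{BS}. For $0<\tau\le1$ we build an \emph{exact} solution $U_\tau$ of
\eqref{NS}, on an interval $[0,T]$ independent of $\tau$, such that
\[
\|U_\tau(0)-u_0\|_2\le K\tau^\gamma,\qquad
\int_0^T\|U_\tau\|_\infty^2\,dt=o\Big(\log\frac1\tau\Big)
\quad\text{as }\tau\to0,
\]
for some $\gamma>0$. The classical estimate applies to $v-U_\tau$ and to
$u-U_\tau$, and the choice $\tau^\gamma=\|v_0-u_0\|_2$ gives \eqref{stability}.
There is no stress to estimate, and we never need any regularity of $u$.

Two observations make the construction short. First, the identity
$-\Delta=\curl\curl$ on divergence-free fields lets us truncate the heat flow of
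$u_0$ and recover a divergence-free datum from one explicit formula
(Lemma~\ref{split}). Second, the usual Koch-Tataru bound holds on every
subinterval $(0,t]$, and this alone places $U_\tau$ in $L^2(0,T;L^\infty)$
(Proposition~\ref{strong}).

The balance between a fixed power gain and a small power loss is Chemin's idea.
Lemma~\ref{split} is a heat-flow version of the splittings of Calder\'on and
Barker. Apart from textbook facts about the heat equation and the function
spaces, the only result we quote without proof is the bilinear estimate
\eqref{KT} of Koch and Tataru, which is also an input to \cite{Barker19}.

\subsection{Further remarks}
If $u_0\in J\cap VMO^{-1}\cap H^\alpha$ with $\alpha>0$, then
Lemma~\ref{split} can be skipped, because $U_\tau(0)=e^{\tau\Delta}u_0$ already
has the required properties. For general $u_0\in J\cap VMO^{-1}$ we have no
power rate of approximation. The argument therefore does not settle the
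conjecture of \cite{Barker18} that uniqueness holds in this class.

\section{Preliminaries}

\subsection{General notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $(\cdot,\cdot)$ for the
$L^2$ inner product and $\mathbb P$ for the Leray projector. For each $t$, the
quantity
\[
N_t(w):=\Big(\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,dr\Big)^{1/2}
\]
is a seminorm in $w$.

\subsection{Function spaces}
The Besov hypothesis enters only through its heat-flow characterization
\cite[Theorem 2.34]{BCD}: if $s<0$ and $u_0\in\dot B^s_{q,\infty}$, there is $M$
such that
\begin{equation}\label{besov}
\|e^{r\Delta}u_0\|_q\le Mr^{s/2}\qquad\text{for all }r>0.
\end{equation}
The Koch-Tataru space $\E_t$ is the Banach space with norm
\[
\|f\|_{\E_t}:=\sup_{0<r\le t}\sqrt r\,\|f(r)\|_\infty
+\sup_{x\in\R^3,\ 0<r\le t}\Big(\frac1{|B(x,\sqrt r)|}
\int_0^r\!\!\int_{B(x,\sqrt r)}|f|^2\Big)^{1/2}.
\]
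For a function $\phi$ of $x$ alone, put
\[
[\phi]_t:=\|r\mapsto e^{r\Delta}\phi\|_{\E_t}.
\]
This is nondecreasing in $t$. The quantity $\sup_t[\phi]_t$ is an equivalent
norm on $BMO^{-1}$, and $VMO^{-1}$ is the closure of $C_0^\infty$ in that norm.
We need three elementary facts:
\begin{align}
&[\phi]_t\le C_\sigma\, t^{\frac12-\sigma}\sup_{r>0}r^\sigma
  \|e^{r\Delta}\phi\|_\infty &&\text{for }0\le\sigma<\tfrac12,\label{F1}\\
&[e^{\tau\Delta}\phi]_t\le[\phi]_t &&\text{for }\tau>0,\label{F2}\\
&[\phi]_t\to0\text{ as }t\to0 &&\text{for }\phi\in VMO^{-1}.\label{F3}
\end{align}
For \eqref{F1}, bound the second term of the norm by
$(\int_0^t\|f\|_\infty^2\,dr)^{1/2}$. Inequality \eqref{F2} follows from
Minkowski's inequality, since the norm is invariant under translations in $x$.
For test functions, \eqref{F3} follows from \eqref{F1} with $\sigma=0$, and it
extends by density.

\subsection{Decomposition of the initial data}
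The next lemma approximates $u_0$ in $L^2$ at a power rate. The approximation
differs from $e^{\tau\Delta}u_0$ by a field that is subcritical uniformly in
$\tau$.

\begin{lemma}\label{split}
Let $u_0\in J$ satisfy \eqref{besov} with $2<q<\infty$ and
$s\in(-1+\frac2q,0)$. There are $\sigma\in(0,\frac12)$, $\gamma>0$ and $K>0$,
depending only on $s,q,M$, such that for every $\tau>0$ some $\phi_\tau\in J$
satisfies
\begin{equation}\label{splitest}
\|\phi_\tau-u_0\|_2\le K\tau^\gamma,\qquad
\sup_{t>0}t^\sigma\|e^{t\Delta}(\phi_\tau-e^{\tau\Delta}u_0)\|_\infty\le K.
\end{equation}
\end{lemma}

\begin{proof}
The assumption on $s$ says that $2\gamma:=\sigma(q-2)+\frac{sq}2$ is positive at
$\sigma=\frac12$. Fix $\sigma\in(0,\frac12)$ for which it is still positive.
Split $h(r):=e^{r\Delta}u_0$ as $h^\sharp(r)+h^\flat(r)$, where
$h^\sharp(r):=h(r)\mathbf 1_{\{|h(r)|>r^{-\sigma}\}}$. Then
\[
\|h^\flat(r)\|_\infty\le r^{-\sigma},\qquad
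\|h^\sharp(r)\|_2^2\le r^{\sigma(q-2)}\|h(r)\|_q^q\le M^qr^{2\gamma}.
\]
Let $D:=\curl\curl$. The kernel of $De^{r\Delta}$ has $L^1$ norm $C/r$. Define
\[
\phi_\tau:=u_0-2\int_0^{\tau/2}De^{r\Delta}h^\sharp(r)\,dr .
\]
The integrand is a curl and has $L^2$ norm at most $CM^{q/2}r^{\gamma-1}$. Hence
$\phi_\tau\in J$, and the first bound holds.

Since $h$ is divergence-free,
$\partial_re^{(t+2r)\Delta}u_0=-2De^{(t+r)\Delta}h(r)$ for $t>0$. Integrating
over $r\in(0,\tau/2)$ and using the definition of $\phi_\tau$, we obtain
\[
e^{t\Delta}(\phi_\tau-e^{\tau\Delta}u_0)
=2\int_0^{\tau/2}De^{(t+r)\Delta}h^\flat(r)\,dr .
\]
The right side is bounded in $L^\infty$ by
$C\int_0^\infty(t+r)^{-1}r^{-\sigma}\,dr=C_\sigma t^{-\sigma}$.
\end{proof}

\section{Properties of strong solutions}

\subsection{Existence in $L^2(0,T;L^\infty)$}
Let
\[
B(f,g)(t):=\int_0^te^{(t-r)\Delta}\mathbb P\dv(f\otimes g)(r)\,dr .
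\]
Koch and Tataru \cite{KT} proved that there is a universal constant $C_0$ such
that\footnote{The estimate for finite $t$ follows from the one on $(0,\infty)$.
Extension by zero changes the norm by at most a universal factor, because a ball
of radius $R\ge\sqrt t$ is covered by $C(R/\sqrt t)^3$ balls of radius
$\sqrt t$.}
\begin{equation}\label{KT}
\|B(f,g)\|_{\E_t}\le C_0\|f\|_{\E_t}\|g\|_{\E_t}\qquad\text{for all }t>0.
\end{equation}
We may assume $C_0\ge\pi$, and we set $\varepsilon_0:=1/(8C_0)$. We shall also
use the cancellation
\begin{equation}\label{cancel}
\int_{\R^3}(z\cdot\nabla U)\cdot U\,dx=\frac12\int_{\R^3}z\cdot\nabla|U|^2\,dx=0
\qquad(z\in J,\ U\in H^1\cap L^\infty),
\end{equation}
which holds because $|U|^2\in H^1$.

\begin{pro}\label{strong}
Let $\phi\in J$ and $0<T<\infty$. Suppose that $[\phi]_T\le\varepsilon_0$ and
$I:=\int_0^T[\phi]_t^2\,\frac{dt}t<\infty$. Then there is a weak Leray-Hopf
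solution $U$ on $[0,T]$ with datum $\phi$ such that
$\int_0^T\|U\|_\infty^2\,dt\le4I$.
\end{pro}

\begin{proof}
Consider the Picard iterates $U^0=0$, $U^{n+1}=e^{t\Delta}\phi-B(U^n,U^n)$.
Since $\|e^{t\Delta}\mathbb P\dv F\|_2\le t^{-1/2}\|F\|_2$ and
$\int_0^t(t-r)^{-1/2}r^{-1/2}\,dr=\pi$, we have
\[
\|B(f,f)(t)\|_2\le\pi\|f\|_{\E_t}\sup_{0<r\le t}\|f(r)\|_2 .
\]
By this estimate, \eqref{KT} and induction,
\begin{equation}\label{picard}
\|U^n\|_{\E_t}\le2[\phi]_t,\qquad\|U^n(t)\|_2\le2\|\phi\|_2
\qquad\text{for every }t\in(0,T].
\end{equation}
By \eqref{KT} again,
$\|U^{n+1}-U^n\|_{\E_T}\le\frac12\|U^n-U^{n-1}\|_{\E_T}$. So the iterates
converge in $\E_T$ to a solution of $U=e^{t\Delta}\phi-B(U,U)$. The limit also
satisfies \eqref{picard}, by Fatou's lemma for the second bound. In particular
\[
\|U(t)\|_\infty^2\le\frac{4[\phi]_t^2}t ,
\]
which gives the stated inequality and shows that $U\otimes U\in L^2(0,T;L^2)$.

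Thus $U$ solves the heat equation with datum $\phi\in J$ and divergence-free
force $-\mathbb P\dv(U\otimes U)\in L^2(0,T;\dot H^{-1})$. By the linear theory,
$U$ belongs to $C([0,T];J)\cap L^2(0,T;H^1)$ and satisfies the energy identity.
The force does no work by \eqref{cancel}, so \eqref{energy} holds with equality.
\end{proof}

\subsection{The classical stability estimate}
The following goes back to \cite{Leray,Prodi,Serrin}. We include the proof for
completeness.

\begin{pro}\label{classical}
Let $v$ and $U$ be weak Leray-Hopf solutions on $[0,T]$, with
$U\in L^2(0,T;L^\infty)$. Then for all $t\in[0,T]$,
\[
N_t(v-U)^2\le\|v(0)-U(0)\|_2^2\,\exp\int_0^t\|U\|_\infty^2\,dr .
\]
\end{pro}

\begin{proof}
Put $w:=v-U$, and let $\rho_\lambda$ be a standard even mollifier in $x$. Both
$v\cdot\nabla v$ and $U\cdot\nabla U$ lie in $L^2(0,T;L^1)$, so the equations
give $\rho_\lambda*v,\ \rho_\lambda*U\in H^1(0,T;J)$. Differentiate
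$(\rho_\lambda*v,\rho_\lambda*U)$ in time, integrate over $(0,t)$ and let
$\lambda\to0$. This gives
\begin{align*}
&(v(t),U(t))-(v(0),U(0))+2\int_0^t(\nabla v,\nabla U)\,dr\\
&\qquad=\int_0^t\!\!\int_{\R^3}
 \big[(U\cdot\nabla v)\cdot U-(v\cdot\nabla v)\cdot U\big]
 =-\int_0^t\!\!\int_{\R^3}(w\cdot\nabla w)\cdot U ,
\end{align*}
where the last equality uses \eqref{cancel}. The first cubic term passes to the
limit because $U\otimes U\in L^2(0,T;L^2)$. The second does so by dominated
convergence, because $|\rho_\lambda*\rho_\lambda*U|\le\|U(r)\|_\infty$.

Subtract twice this identity from the sum of the energy inequalities for $v$ and
$U$. We find
\begin{align*}
\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\,dr
&\le\|w(0)\|_2^2+2\int_0^t\!\!\int_{\R^3}(w\cdot\nabla w)\cdot U\\
&\le\|w(0)\|_2^2+\int_0^t\big(\|\nabla w\|_2^2
 +\|U\|_\infty^2\|w\|_2^2\big)\,dr .
\end{align*}
Gronwall's lemma completes the proof.
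\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Step 1: the comparison solutions.}
Take $\sigma$, $\gamma$, $K$ and $\phi_\tau$ from Lemma~\ref{split}, with
$0<\tau\le1$, and put $\delta:=\frac12-\sigma>0$. Below, $C_1,C_2,C_3$ depend
only on $u_0,s,q$. By \eqref{splitest} and \eqref{F1},
\[
[\phi_\tau]_t\le[e^{\tau\Delta}u_0]_t+C_1t^\delta .
\]
We estimate the first term on the right in two ways. By \eqref{F2}, it is at
most $[u_0]_t$. By \eqref{F1} with exponent $0$, it is also at most
$C\sqrt t\,\|e^{\tau\Delta}u_0\|_\infty\le C[u_0]_1\sqrt{t/\tau}$. Setting
$\omega(t):=[u_0]_t+C_1t^\delta$, we obtain
\begin{equation}\label{twobounds}
[\phi_\tau]_t\le\omega(t)\quad(0<t\le1),\qquad
[\phi_\tau]_t\le C_2(t/\tau)^\delta\quad(0<t\le\tau).
\end{equation}
The function $\omega$ is nondecreasing and independent of $\tau$, and
$\omega(t)\to0$ as $t\to0$ by \eqref{F3}. Fix $T\in(0,1]$ with
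$\omega(T)\le\varepsilon_0$. By \eqref{twobounds}, Proposition~\ref{strong}
applies to every $\phi_\tau$. It gives a weak Leray-Hopf solution $U_\tau$ on
$[0,T]$ with datum $\phi_\tau$ and
\[
\int_0^T\|U_\tau\|_\infty^2\,dt\le4\int_0^1[\phi_\tau]_t^2\,\frac{dt}t
\le C_3+4\int_\tau^1\omega(t)^2\,\frac{dt}t .
\]
Now let $\eta\in(0,1)$. Since $4\omega(t)^2\le2\gamma\eta$ for all small $t$,
there is $A=A(\eta,u_0,s,q)$ such that
\begin{equation}\label{loss}
\exp\int_0^T\|U_\tau\|_\infty^2\,dt\le A^2\tau^{-2\gamma\eta}
\qquad\text{for all }\tau\in(0,1].
\end{equation}

\medskip
\noindent\textbf{Step 2: comparing both weak solutions with $U_\tau$.}
Let $d:=\|v_0-u_0\|_2<1$. By \eqref{splitest}, $\|u_0-\phi_\tau\|_2\le
K\tau^\gamma$ and $\|v_0-\phi_\tau\|_2\le d+K\tau^\gamma$. Apply
Proposition~\ref{classical} to the pairs $(v,U_\tau)$ and $(u,U_\tau)$, and use
\eqref{loss}. For all $t\in[0,T]$ and $\tau\in(0,1]$,
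\[
N_t(v-u)\le N_t(v-U_\tau)+N_t(u-U_\tau)
\le A\,\tau^{-\gamma\eta}\,(d+2K\tau^\gamma).
\]

\medskip
\noindent\textbf{Step 3: conclusion.}
If $d>0$, take $\tau=d^{1/\gamma}$. If $d=0$, let $\tau\to0$. In both cases
\[
N_t(v-u)\le A(1+2K)\,d^{1-\eta}\qquad\text{for all }t\in[0,T],
\]
and squaring gives \eqref{stability}. \qed

\end{document}
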